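# A short proof of the normal limit for the spacings likelihood ratio test of a shape constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Ling, Tang and Yam proved that a likelihood ratio statistic comparing a spacings histogram with a shape-constrained maximum likelihood estimator has a distribution-free normal limit. We prove their theorem by differentiating one explicit function twice. We then verify its hypotheses for $k$-monotone, completely monotone and log-concave densities by one elementary argument, based on Pearson's $\chi^2$ statistic and the Dvoretzky–Kiefer–Wolfowitz inequality. We use no entropy bounds, chaining or structure theory of the estimators.

## 1. Introduction

### Setting and results

Let $X_1,\dots,X_n$ be i.i.d. with density $f$ and order statistics $Z_1<\dots<Z_n$. We write $F$ for both the distribution function and the measure. Let $\hat f$ maximize the likelihood over a class $\mathcal F$ of densities.

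As in [1], we assume that $\hat f$ exists and that $n-1=m\nu$ for integers $m$ and $\nu=\nu_n$. Put
$$H_j=[Z_{(j-1)\nu+1},Z_{j\nu+1}],\qquad D_j=F(H_j),\qquad 1\le j\le m .$$
Let $j(i)=j$ when $(j-1)\nu+1<i\le j\nu+1$, and let $j(1)=1$. The spacings histogram takes the values $f^H(Z_i)=1/(m|H_{j(i)}|)$. The test statistic of [1] is
$$T_n=\frac1n\sum_{i=1}^n\log\frac{f^H(X_i)}{\hat f(X_i)}=S_n+M_n+R_n,$$
where
$$S_n=-\frac1n\sum_{i=1}^n\log\frac{\hat f(X_i)}{f(X_i)},\qquad M_n=-\frac\nu n\sum_{j=1}^m\log(mD_j),$$
and $R_n$ is the remainder. With $\psi=(\log\Gamma)'$, write
$$b_\nu=\log\nu-\psi(\nu),\qquad v(x)=x^2\psi'(x)-x .$$

The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 2.1]). *If $\nu=O(n^{1/3}/\log n)$, $\sqrt{n\nu}\,S_n=o_p(1)$ and $R_n=O_p(\nu\log n/n)$, then*
$$\sqrt{\frac{n\nu}{v(\nu)}}\,(T_n-b_\nu)\xrightarrow{d}N(0,1).\tag{1}$$

Most of the work needed to apply Theorem 1 lies in checking its hypotheses on $S_n$ and $R_n$. We prove these as well.

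**Theorem 2.** *Let $f\in\mathcal F$, and assume one of the following.*

*(a) Every member of $\mathcal F$ is a nonincreasing density on $(0,\infty)$, and there are $C,\beta>0$ such that $F(x)\le Cx^\beta$ and $1-F(x)\le Cx^{-\beta}$ for all $x>0$.*

*(b) Every member of $\mathcal F$ is a log-concave density on $\mathbb R$.*

*Then*
$$R_n=O_p(\nu\log n/n),\qquad nS_n=O_p\big((n\log n)^{1/3}\log\log n\big).\tag{2}$$
*Moreover, (1) holds whenever $\nu=O(n^{1/3}(\log n)^{-\kappa})$ for some $\kappa>2/3$.*

In the monotone cases, [1] imposes two conditions:

- (A) $f(x)\le x^{-\gamma}$ for large $x$, for some $\gamma>1$.
- (B) If $f$ is unbounded, then $f(x)\le x^{\gamma_2-1}$ near $0$, for some $\gamma_2\in(0,1)$.

Integrating these gives the bounds in (a). Since $k$-monotone and completely monotone densities are nonincreasing, Theorem 2 with $\kappa=1$ contains all three null limit theorems of [1], namely Corollaries 3.6, 3.10 and 3.11.

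### Previous proofs

Asymptotic normality of sums of log-spacings goes back to Darling [4] for $\nu=1$, del Pino [5] for fixed $\nu$, and Jammalamadaka, Zhou and Tiwari [8] for growing $\nu$. Mirakhmedov [11] gives a recent general treatment using Fourier inversion.

The only proof of Theorem 1 and its three corollaries that I know is the one in [1]. It has three parts.

- For $M_n$, it represents spacings by exponential variables, linearizes the random normalization, computes log-gamma moments and checks two Lindeberg conditions (Lemmas B.1–B.4).
- For $R_n$, it uses a seven-case decomposition and a Borel–Cantelli argument (Lemmas B.5–B.7).
- For $S_n$, it treats each class separately. The $k$-monotone case uses the mixture form of $\hat f$, the bracketing entropy bound of Gao and Wellner [7], a maximal inequality and peeling. The completely monotone case needs another structure theorem and a further entropy bound for tails. The log-concave case quotes the rate theorem of Doss and Wellner [6], which also rests on bracketing entropy.

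### What is new

Section 2 replaces the first part by one calculation, uniform in $\nu$. Using an exact transform is Darling's idea. The observation here is that two derivatives suffice for every $\nu=o(n)$.

Sections 3 and 4 replace the other two parts. The main new step is Proposition 4, a distribution-free bound on a log-likelihood ratio in terms of its total variation. About $\hat f$ we use only its shape and the fact that its likelihood is at least that of $f$. This is why Theorem 2 covers arbitrary subclasses. It also allows a slightly wider range of $\nu$ than [1].

### Standard facts used

Besides textbook probability, we use the following.

1. For $x\ge1/2$, we have $\psi(x)=\log x+O(1/x)$ and
$$\psi'(x)=\sum_{k\ge0}(x+k)^{-2}=\frac1x+\frac1{2x^2}+O(x^{-3}).$$
2. The Dvoretzky–Kiefer–Wolfowitz (DKW) inequality [10]: the empirical distribution function $G_N$ of $N$ independent observations from $G$ satisfies $P(\sup|G_N-G|>t)\le2e^{-2Nt^2}$.
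3. Every log-concave density is at most $Ae^{-a|x|}$ for some $A,a>0$ [3, Lemma 1].

"With high probability" (w.h.p.) means with probability tending to one.

## 2. Proof of Theorem 1

**Lemma 3.** *If $\nu=o(n)$, then $\sqrt{n\nu/v(\nu)}\,(M_n-b_\nu)\xrightarrow{d}N(0,1)$.*

*Proof.* The $F(Z_i)$ are uniform order statistics, so $(D_1,\dots,D_m,1-\sum_j D_j)$ has the Dirichlet$(\nu,\dots,\nu,2)$ distribution. For $|t|\le1/2$ and $s=1-t$, Dirichlet's integral gives
$$K(t):=\log Ee^{tnM_n}=-tm\nu\log m+m\log\frac{\Gamma(\nu s)}{\Gamma(\nu)}+\log\frac{\Gamma(m\nu+2)}{\Gamma(m\nu s+2)} .$$
By Fact 1, with absolute implied constants,
$$K'(0)=m\nu\{\psi(m\nu+2)-\log m-\psi(\nu)\}=nb_\nu+O(1),$$
$$K''(t)=m\nu^2\psi'(\nu s)-(m\nu)^2\psi'(m\nu s+2)=\frac{m\,v(\nu s)}{s^2}+O(1).$$
In the second line the two leading terms $m\nu/s$ cancel.

The function $v$ is continuous, is positive because $\psi'(x)>1/x$, and tends to $1/2$ at infinity. Hence $v(\nu)$ is bounded away from $0$ and $\infty$, and $v(\nu s)/v(\nu)\to1$ as $s\to1$, uniformly in $\nu\ge1$.

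Put $\sigma^2=mv(\nu)$, which tends to infinity. For fixed real $z$, Taylor's theorem gives a $\xi$ with $|\xi|\le|z|/\sigma$ such that
$$\log Ee^{zn(M_n-b_\nu)/\sigma}=O(1/\sigma)+\frac{z^2K''(\xi)}{2\sigma^2}\longrightarrow\frac{z^2}2 .$$
Convergence of moment generating functions implies $n(M_n-b_\nu)/\sigma\xrightarrow{d}N(0,1)$. Finally, $n/\sigma\sim\sqrt{n\nu/v(\nu)}$. ∎

Under the hypotheses of Theorem 1, $\sqrt{n\nu}\,S_n=o_p(1)$ and
$$\sqrt{n\nu}\,R_n=O_p(\nu^{3/2}n^{-1/2}\log n)=O_p((\log n)^{-1/2}).$$
Lemma 3 and Slutsky's theorem give (1). This proves Theorem 1. ∎

If instead $\sqrt{n\nu}\,S_n\to+\infty$ in probability, the same decomposition shows that the left side of (1) tends to $+\infty$ in probability. This is the consistency theorem [1, Theorem 2.2].

## 3. Likelihood ratios of bounded variation

Write $V(\theta;I)$ for the total variation of a function $\theta$ on an interval $I$. For $0<t<1/2$, let
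$$Q_t=\{x:\ t\le F(x)\le1-t\}.$$
This is a compact interval, and the half-line on each side of it has probability $t$. From now on $n$ is large, and
$$p=(\log n)^{-2},\qquad q=\lceil(n\log n)^{1/3}\rceil .$$

**Proposition 4.** *Let $f$ be any density. W.h.p., every $\theta:\mathbb R\to\mathbb R$ of bounded variation with $\int e^\theta dF\le1$ satisfies*
$$\sum_{i=1}^n\theta(X_i)\le2q\left(\log\log n+V(\theta;Q_p)+\frac{V(\theta;\mathbb R)}{\log n}\right).$$

We compare $\theta$ with a step function, using smaller cells in the tails, where the variation will be larger. Interpolation on cells of equal probability is a device familiar from Kiefer and Wolfowitz [9].

*Proof.* Cut $Q_p$, and each of the two half-lines outside it, into $q$ intervals of equal probability. Call the resulting cells $I_1,\dots,I_{3q}$, and put $\pi_j=F(I_j)$. Thus $\pi_j=p/q$ in the tails, and $p/q\le\pi_j\le1/q$ in $Q_p$.

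Let $N(A)$ be the number of observations in $A$, and put
$$N_j=N(I_j),\qquad \chi^2=\sum_j\frac{(N_j-n\pi_j)^2}{n\pi_j},\qquad \theta_j=\frac1{\pi_j}\int_{I_j}\theta\,dF .$$

*Between cells.* Jensen's inequality gives $\sum_j\pi_je^{\theta_j}\le1$. For $z\ge0$ and real $u$,
$$zu\le e^u+z\log z-z\le e^u-1+(z-1)^2 .$$
Take $z=N_j/(n\pi_j)$ and $u=\theta_j$, multiply by $n\pi_j$ and sum. This gives
$$\sum_jN_j\theta_j\le\chi^2.\tag{3}$$

*Within cells.* The signed measure $\mu_j=N-(N_j/\pi_j)F$ on $I_j$ has total mass zero. Let $\Delta_j=\sup_x|\mu_j(I_j\cap(-\infty,x])|$. Then
$$\sum_{X_i\in I_j}\theta(X_i)-N_j\theta_j=\int_{I_j}\theta\,d\mu_j\le\Delta_jV(\theta;I_j).\tag{4}$$
This is Koksma's inequality. It holds in absolute value for indicators of half-lines. It extends to monotone functions by integrating over levels, and then to $\theta$ by the Jordan decomposition.

*The random quantities.* Neither $\chi^2$ nor $\Delta_j$ depends on $\theta$. Since $E\chi^2=3q-1$, Markov's inequality shows that w.h.p.
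$$\chi^2\le q\log\log n\le np/q=\min_jn\pi_j .$$
On this event $(N_j-n\pi_j)^2\le(n\pi_j)^2$, so $N_j\le2n\pi_j$ for every $j$.

Given $N_j$, the observations in $I_j$ are i.i.d. from $F(\cdot\mid I_j)$. The DKW inequality therefore gives $P(\Delta_j>\sqrt{N_j\log n})\le2n^{-2}$. By a union bound, and since $n\log n\le q^3$, w.h.p. all cells satisfy
$$\Delta_j\le\sqrt{2n\pi_j\log n}\le\begin{cases}2q,& I_j\subset Q_p,\\ 2q/\log n,&\text{otherwise.}\end{cases}$$
Sum (4) over $j$ and add (3). ∎

## 4. Proof of Theorem 2

Call a function *unimodal* if its upper level sets are intervals. In both cases of Theorem 2, $f$ and $\hat f$ are unimodal. The variation of a unimodal function on an interval is at most twice its oscillation there.

Put
$$B=\max_i\hat f(X_i),\qquad g=\min(\hat f,B).$$
Then $g$ is unimodal, $\int g\le1$, and $g=\hat f$ at every observation.

### Step 1. Bounds on the heights

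*There is a constant $c>0$ such that, for every deterministic sequence $t=t_n\to0$ of positive numbers, w.h.p.*
$$t^c\le f\le t^{-c}\quad\text{and}\quad g\le t^{-c}\qquad\text{on }Q_t.\tag{5}$$

*Lower bound.* In both cases $P(|X_1|>y)\le Cy^{-\beta}$ for all $y>0$ and some $C,\beta>0$. In case (b) this follows from Fact 3. Let $x\in Q_t$. By unimodality, $f\le f(x)$ on one of the two half-lines ending at $x$, and that half-line has probability at least $t$. Taking $y=(2C/t)^{1/\beta}$ gives $t\le t/2+2yf(x)$, that is, $f(x)\ge t/(4y)$.

*Upper bounds in case (a).* Every nonincreasing density on $(0,\infty)$ is at most $1/x$ at $x$. For $x\in Q_t$ we have $t\le Cx^\beta$. Hence $f(x)$ and $g(x)$ are at most $(C/t)^{1/\beta}$.

*Upper bounds in case (b).* Here $f$ is bounded, so it suffices to prove $B=O_p(1)$. Bounds of this kind appear in [12] and [3]. Here is a direct proof.

Choose $k$ with $B=\hat f(X_k)$, and put $d_i=\log(B/\hat f(X_i))\in[0,\infty)$. Integrating $\hat f$ between $X_k$ and $X_i$ and using log-concavity gives
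$$1\ge B|X_i-X_k|\int_0^1e^{-sd_i}\,ds\ge\frac{B|X_i-X_k|}{1+d_i}.$$
Multiply by $1+d_i$ and average over $i$. Since the likelihood of $\hat f$ is at least that of $f$,
$$\frac Bn\sum_i|X_i-X_k|\le1+\log B-\frac1n\sum_i\log f(X_i)=\log B+O_p(1).$$
Here $E|\log f(X_1)|<\infty$ by Fact 3. By the triangle inequality and the law of large numbers, there is a constant $\delta>0$ such that w.h.p.
$$\sum_i|X_i-X_k|\ge\sum_{i\le n/2}|X_{2i}-X_{2i-1}|\ge\delta n .$$
Thus $\delta B\le\log B+O_p(1)$, which forces $B=O_p(1)$.

These estimates prove (5) with $c=2+1/\beta$.

Now put $\varepsilon=n^{-2}$. All observations lie in $Q_\varepsilon$ with probability at least $1-2/n$. In the remaining steps we work on the event that they do and that (5) holds for both $t=p$ and $t=\varepsilon$.

### Step 2. The term $R_n$

Let $\bar f_j=D_j/|H_j|$ be the mean of $f$ on $H_j$. Since $f^H(Z_i)=\bar f_{j(i)}/(mD_{j(i)})$,
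$$nR_n=\sum_{i=1}^n\log\frac{\bar f_{j(i)}}{f(Z_i)}-\log(mD_1).$$
Block $j$ contributes at most $\nu+1$ terms to the sum, each at most $V(\log f;H_j)$ in absolute value. Therefore
$$|nR_n|\le(\nu+1)V(\log f;Q_\varepsilon)+|\log(mD_1)| .$$
By (5) and unimodality, $V(\log f;Q_\varepsilon)\le8c\log n$. Also $D_1\ge F(Z_2)-F(Z_1)$, which has the Beta$(1,n)$ distribution. So $n^{-2}\le D_1\le1$ with probability at least $1-1/n$. Hence $nR_n=O_p(\nu\log n)$.

### Step 3. The term $S_n$

We use the standard device of averaging the estimator with the true density; see [2] and [13, Lemma 4.1]. Define
$$\theta=\log\frac{1+g/f}{2}\ \text{ on }Q_\varepsilon,\qquad\theta=-\log2\ \text{ elsewhere}.$$
Then $\int e^\theta dF\le(1+\int g)/2\le1$. Since $f\in\mathcal F$ and $\sqrt z\le(1+z)/2$,
$$0\le-nS_n=\sum_i\log\frac{g(X_i)}{f(X_i)}\le2\sum_i\theta(X_i).\tag{6}$$

It remains to bound the variation of $\theta$. Let $t\in\{p,\varepsilon\}$ and $a=t^c$. For $x\ge a$ and $y\ge0$, the function $\varphi(x,y)=\log(1+y/x)$ satisfies
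$$|\partial_x\varphi|\le\frac1x,\qquad|\partial_y\varphi|\le\frac1{a+y}.$$
By (5) and the unimodality of $f$ and $g$, it follows that
$$V(\theta;Q_t)\le V(\log f;Q_t)+V(\log(a+g);Q_t)\le4\log(1+t^{-2c}).$$
The jump of $\theta$ at each end of $Q_\varepsilon$ is at most $\log(1+\varepsilon^{-2c})$. Consequently
$$V(\theta;Q_p)=O(\log\log n),\qquad V(\theta;\mathbb R)=O(\log n).$$
Proposition 4 holds for all $\theta$ simultaneously, so it applies to this random one. Together with (6), it gives $nS_n=O_p(q\log\log n)$. This completes the proof of (2).

### Step 4. Conclusion

If $\nu=O(n^{1/3}(\log n)^{-\kappa})$, then (2) gives
$$\sqrt{n\nu}\,S_n=O_p\big((\log n)^{1/3-\kappa/2}\log\log n\big),\qquad\sqrt{n\nu}\,R_n=O_p\big((\log n)^{1-3\kappa/2}\big).$$
Both are $o_p(1)$ when $\kappa>2/3$. Lemma 3 and Slutsky's theorem give (1). ∎

## 5. Remarks

**Scope.** The bound on $S_n$ in (2) is not sharp. For example, $nS_n=O_p(n^{1/5})$ for the log-concave class [6]. Such refinements are not needed anywhere in the range of $\nu$ considered in [1]. That paper also has separate results on power under specific alternatives and on the bootstrap, which we do not reprove.

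**A second reason to avoid entropy.** Section 3.1 of [1] quotes the bound $C|\log AB|^{1/2}\eta^{-1}$ for the Hellinger $\eta$-bracketing entropy of nonincreasing densities on $[0,A]$ bounded by $B$. It is applied with $A$ and $B$ growing. In that form, with an absolute constant $C$, the bound is too strong.

To see this, for $\omega\in\{0,1\}^L$ let $f_\omega$ be the equal mixture of the uniform densities on $(0,2^{\omega_j}4^j)$, $1\le j\le L$. We may take $B=1$ and $A=2\cdot4^L$. On $(4^j,2\cdot4^j)$ we have $f_\omega\ge1/(2L4^j)$ if $\omega_j=1$, and $f_\omega\le1/(3L4^j)$ if $\omega_j=0$.

The Gilbert–Varshamov bound supplies at least $e^{L/8}$ words differing pairwise in at least $L/4$ places. Their densities are separated in Hellinger distance by an absolute constant. So for small fixed $\eta$, the entropy grows at least linearly in $\log AB$.

Powers of $\log n$ matter when $\nu\asymp n^{1/3}/\log n$. Theorem 2 establishes the null limit theorems of [1] without relying on that bound.
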